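# A short proof of the nonconventional polynomial central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta and Kifer proved a functional central limit theorem for $\sum_n F(X(q_1(n)),\dots,X(q_\ell(n)))$, where $X$ is a mixing process and the $q_i$ are arbitrary integer-valued polynomials. We give a short, self-contained proof of their theorem, including the covariance formulas, under slightly weaker hypotheses. The main observation is that the quadratic variation of the Doob martingale of the whole sum can be read off from ordinary products of pairs of summands. One weak law of large numbers then gives both Gaussianity and the covariance, for all degrees at once.

## 1. Introduction

**Previous results.** Central limit theorems for such sums originate with Kifer [8]. Kifer and Varadhan [9] proved a functional theorem under summable mixing and approximation rates. In the polynomial case, their nonlinear $q_i$ must have distinct degrees. Hafouta and Kifer [5, Theorem 2.2] removed this restriction.

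Later approaches use Stein's method or cumulants [2, 3, 4, 6]. They give rates or treat more general arrays, but under stronger mixing assumptions. For example, the functional theorem of [4] requires $\phi$-mixing at a rate $n^{-\theta}$ with $\theta>4$, and more than four moments. The only proof I know under the hypotheses of [5] is the original one, which also relies on much of Sections 3–5 of [9].

**What is new.** The contribution of this paper is the proof. It has three steps.

1. An array with summable martingale projections is asymptotically normal if its products at each fixed lag obey a law of large numbers (Section 3).
2. Up to summable errors, our summands have summable projections (Section 4).
3. Pairs of summands at a fixed lag are either negligible in number or lie on a rational line, along which the law of large numbers is elementary (Section 5).

The following parts of the original argument are no longer needed:

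- the density theorem for common values of several polynomials, and the use of equidistribution;
- the re-enumeration of the polynomial ranges and the resulting time changes;
- the separate limit theorems for each degree, and the theorem that joins them;
- the subsequential limits of approximating processes and the second passage to the limit;
- a calculation of limiting covariances separate from the proof of normality.

**Borrowed ideas.** The decomposition of $F$, conditioning near the time of its last argument, the use of a Kolmogorov-type estimate, and the splitting into distant clusters come from [9]. The substitution $n=cl+x$ is from [5]. Martingale projections go back to Gordin, Hannan and McLeish. Proposition 1 is in that tradition; see [11] for related nonstationary criteria. No result of these papers on nonconventional sums or projective criteria is assumed.

**Tools.** Besides basic weak convergence theory, we use three classical facts.

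- *Burkholder's inequality* [7, Theorem 2.10]. For martingale differences $\Delta_v$ and $1<a<\infty$, we have $\|\sum\Delta_v\|_a\le C_a\|(\sum\Delta_v^2)^{1/2}\|_a$.
- *The martingale CLT* [10, Theorem 2.3]. Suppose that finite rows of martingale differences satisfy $\|\max_v|\Delta_{N,v}|\|_2\to0$ and $\sum_v\Delta_{N,v}^2\to\sigma^2$ in $L^1$, with $\sigma^2$ constant. Then $\sum_v\Delta_{N,v}\Rightarrow\mathcal N(0,\sigma^2)$. (The case $\sigma=0$ is immediate.)
- *Kolmogorov's criterion* [1, Theorem 12.3]. Continuous processes with $\zeta_N(0)=0$ and $\|\zeta_N(t)-\zeta_N(t')\|_s\le C|t-t'|^{1/2}$ for some $s>2$ are tight in $C[0,T]$.

## 2. The theorem

### Hypotheses

Let $X(n)$, $n\ge0$, be random vectors in $\mathbb R^\wp$. Write $X_A=(X(v))_{v\in A}$ for a finite set $A$ of times. Let $\mathcal F_{k,l}$, $-\infty\le k\le l\le\infty$, be $\sigma$-algebras that increase with the interval $[k,l]$. Put
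$$E_v=\mathbb E[\,\cdot\mid\mathcal F_{-\infty,v}],\qquad X^{(r)}(v)=\mathbb E[X(v)\mid\mathcal F_{v-r,v+r}].$$
For exponents $p,q\in[1,\infty)$, define
$$\varpi(r)=\sup\{\|E_vZ-\mathbb EZ\|_p:\ v\ge0,\ Z\text{ is }\mathcal F_{v+r,\infty}\text{-measurable},\ \|Z\|_q\le1\},$$
$$\beta(r)=\sup_{v\ge0}\|X(v)-X^{(r)}(v)\|_q.$$

Let $q_1,\dots,q_\ell$ be nonconstant polynomials mapping $\mathbb N$ into $\mathbb N$, with $q_1(n)<\dots<q_\ell(n)$ for large $n$. Group together those that differ by constants. This gives $L$ groups, listed in increasing order. Write the $i$th group as $\{\tau_i+e:e\in J_i\}$, where $0\in J_i\subset\{0,\dots,w\}$. Thus $\tau_i-\tau_j$ is nonconstant for $i\ne j$. Set
$$k_0=\max_i|J_i|,\qquad d=\wp\,(|J_1|+\dots+|J_{L-1}|).$$

We make three assumptions.

**(F)** For some $K,\iota>0$ and $\kappa\in(0,1]$, the function $F:(\mathbb R^\wp)^\ell\to\mathbb R$ satisfies
$$|F(z)|\le K(1+|z|)^\iota,\qquad |F(z)-F(z')|\le K(1+|z|+|z'|)^\iota|z-z'|^\kappa.$$

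**(S)** If $|A|\le2k_0$, the law of $X_{v+A}$ does not depend on $v$.

**(M)** For some $p,q\in[1,\infty)$, $m>0$ and $\delta\in(0,\kappa]$,
$$\sum_{r\ge0}\big(\varpi(r)+\beta(r)^\delta\big)<\infty,\qquad \mathbb E|X(0)|^m+\mathbb E|X(0)|^{q\iota}<\infty,$$
$$\kappa>\frac dp,\qquad \max\Big\{\frac1p+\frac{\iota+1}m,\ \frac\iota m+\frac\delta q\Big\}<\frac12.$$

These follow from the hypotheses of [5]. With $\hat D=\bigcup_iJ_i$, that paper assumes (F), stationarity for $2|\hat D|$ times, the same summability, moments of orders $m$ and $2q\iota$, and
$$\delta<\kappa-\frac{(L-1)|\hat D|\wp}{p},\qquad \frac1p+\frac{\iota+2}m+\frac\delta q\le\frac12.$$

Throughout, **fix $s\in(2,4]$ such that $1/s$ is at least the maximum in (M).** The letter $C$ denotes constants that may change from line to line.

### The processes

Regard $F$ as a function of $L$ vector variables $y_1,\dots,y_L$, one for each group. Let $\nu_i$ be the law of $X_{J_i}$, used to integrate $y_i$. Put $\bar F=\int F\,d\nu_1\cdots d\nu_L$ and
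$$F_i(y_1,\dots,y_i)=\int F\,d\nu_{i+1}\cdots d\nu_L-\int F\,d\nu_i\cdots d\nu_L.$$
Then $F-\bar F=\sum_iF_i$, each $F_i$ satisfies (F) with a new constant, and
$$\int F_i(y_1,\dots,y_i)\,d\nu_i(y_i)=0.\tag{1}$$

Let $a_i$ be the leading coefficient of $\tau_i$, and let $i^*$ be the first index with $\deg\tau_{i^*}=\deg\tau_i$. Set $\lambda_i=(a_i/a_{i^*})^{1/\deg\tau_i}$ and
$$Y_i(n)=F_i(X_{\tau_1(n)+J_1},\dots,X_{\tau_i(n)+J_i}),\qquad \xi_{i,N}(t)=\frac1{\sqrt N}\sum_{1\le n\le Nt/\lambda_i}Y_i(n).$$
The process of interest is
$$\xi_N(t)=\frac1{\sqrt N}\sum_{1\le n\le Nt}\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big)=\sum_i\xi_{i,N}(\lambda_it).\tag{2}$$

### The covariance

Fix $i,j$ and put $c=\lambda_j/\lambda_i$. If $\deg\tau_i\ne\deg\tau_j$ or $c\notin\mathbb Q$, set $S_{ij}=\emptyset$ and $D_{ij}=0$. Otherwise let $b$ be the denominator of $c$ in lowest terms, and set
$$S_{ij}=\{x\in b^{-1}\mathbb Z:\ \text{the polynomial }l\mapsto\tau_j(l)-\tau_i(cl+x)\text{ is constant}\}.$$
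Call this constant $u(x)$. In degree one, $S_{ij}=b^{-1}\mathbb Z$. In degree $g\ge2$, the coefficient of $l^{g-1}$ determines $x$, so $|S_{ij}|\le1$. In both cases $x\mapsto u(x)$ is injective. For $x\in S_{ij}$, the integers $l$ with $cl+x\in\mathbb Z$ form one residue class modulo $b$. In particular, $u(x)\in\mathbb Z$.

Given $x\in S_{ij}$, call $a\le i$ and $a'\le j$ *matched* if $\tau_{a'}(l)-\tau_a(cl+x)$ is a constant $e$, necessarily an integer. Each index has at most one partner. Define a law $\mu_{ij}^x$ for $(y,z)=(y_1,\dots,y_i,z_1,\dots,z_j)$ by making the following *clusters* independent:

- each matched pair $(y_a,z_{a'})$, with the law of $(X_{v+J_a},X_{v+e+J_{a'}})$ for any $v\ge|e|$;
- each unmatched $y_a$ or $z_{a'}$, with law $\nu_a$ or $\nu_{a'}$ respectively.

This is well defined by (S). Put
$$D_{ij}=\sum_{x\in S_{ij}}\frac1{b\lambda_j}\int F_i(y)F_j(z)\,d\mu^x_{ij}(y,z).\tag{3}$$

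Finally, call $i$ and $j$ *equivalent* if $\tau_j(l)=\tau_i(\alpha l+\alpha')+\alpha''$ identically, for some rationals $\alpha,\alpha',\alpha''$.

**Theorem.** *Assume* (F), (S) *and* (M).

**(i)** *The series* (3) *converges absolutely. The process $(\xi_{i,N})_{i\le L}$ converges in distribution in $D([0,\infty),\mathbb R^L)$ to a continuous centred Gaussian process $(\eta_i)_{i\le L}$ with stationary independent increments, and*
$$\lim_{N\to\infty}\mathbb E\,\xi_{i,N}(t)\xi_{j,N}(t')=\mathbb E\,\eta_i(t)\eta_j(t')=\min(t,t')D_{ij}.$$

**(ii)** *If $i$ and $j$ are inequivalent, in particular if $\deg\tau_i\ne\deg\tau_j$, then $D_{ij}=0$. The processes $(\eta_i)_{i\in\mathcal C}$ for distinct equivalence classes $\mathcal C$ are independent. If $\deg\tau_i>1$, then*
$$D_{ii}=\lambda_i^{-1}\int F_i^2\,d\nu_1\cdots d\nu_i.$$

**(iii)** *The process $\xi_N$ converges in distribution to the Gaussian process $\eta(t)=\sum_i\eta_i(\lambda_it)$, whose increments need not be independent. Moreover $\operatorname{Var}\eta(t)=tD^2$, where $D^2=\lim_N\mathbb E\,\xi_N(1)^2=\sum_{\mathcal C}D_{\mathcal C}^2$ and*
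$$D_{\mathcal C}^2=\lim_{N\to\infty}\mathbb E\Big(\sum_{i\in\mathcal C}\xi_{i,N}(\lambda_i)\Big)^2=\sum_{i,j\in\mathcal C}\min(\lambda_i,\lambda_j)D_{ij}.$$

These are the conclusions of [5, Theorem 2.2]. Formula (3) combines Propositions 5.2 and 5.3 there; see the remark at the end.

## 3. A central limit theorem from lagged products

Put $P_v=E_v-E_{v-1}$ for $v\in\mathbb Z$. Let $h:\mathbb Z\to[0,\infty)$ be summable. Say that $Z$ is *$h$-localized at $v$* if
$$Z=\sum_kP_{v+k}Z\ \text{ with finitely many nonzero terms},\qquad \|P_{v+k}Z\|_s\le h(k)\quad(k\in\mathbb Z).$$
The function $H(u)=\sum_kh(k)h(k-u)$ is also summable.

If at most $M$ terms of a martingale difference sequence are nonzero, Burkholder's inequality gives
$$\Big\|\sum\Delta_v\Big\|_s\le CM^{1/2}\max_v\|\Delta_v\|_s,\qquad \Big\|\sum\Delta_v\Big\|_{s/2}\le CM^{2/s}\max_v\|\Delta_v\|_{s/2}.\tag{4}$$
The first bound uses the triangle inequality in $L^{s/2}$. The second uses $(\sum\Delta_v^2)^{s/4}\le\sum|\Delta_v|^{s/2}$.

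**Proposition 1.** *For each $N$ and $v\in\mathbb Z$, let $Z_v=Z_{N,v}$ be $h$-localized at $v$. Suppose that at most $C_0N$ of the $Z_v$ are nonzero.*

(a) *$\|\sum_vZ_v\|_s\le C\sqrt N$, where $C$ depends only on $h$, $s$ and $C_0$.*

(b) *Suppose that, for each $u\in\mathbb Z$, $N^{-1}\sum_vZ_vZ_{v+u}$ converges in $L^1$ to a constant $\gamma(u)$. Then $\gamma$ is absolutely summable and $N^{-1/2}\sum_vZ_v\Rightarrow\mathcal N(0,\sum_u\gamma(u))$.*

*Proof.* For fixed $k$, the variables $P_{v+k}Z_v$ are martingale differences in $v$. Apply (4) and sum over $k$ to get (a).

For (b), let $W_r=P_r\sum_vZ_v$. These are martingale differences, finitely many are nonzero, and their sum is $\sum_vZ_v$. We check the two conditions of the martingale CLT. First,
$$\big\|\max_r|W_r|\big\|_s\le\sum_k\big\|\max_v|P_{v+k}Z_v|\big\|_s\le(C_0N)^{1/s}\sum_kh(k)=o(\sqrt N).$$

For the quadratic variation, set
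$$T(u,k,k')=\sum_v(P_{v+k}Z_v)(P_{v+k'}Z_{v+u}),\qquad Q(u)=\sum_kT(u,k,k).$$
Expanding finite sums gives
$$\sum_rW_r^2=\sum_uQ(u),\qquad \sum_vZ_vZ_{v+u}=Q(u)+\sum_{k\ne k'}T(u,k,k').$$

If $k\ne k'$, the terms of $T(u,k,k')$ are themselves martingale differences, for the filtration $(\mathcal F_{-\infty,v+\max(k,k')})_v$. Indeed, the earlier factor is measurable at the preceding time, and the later factor has conditional mean zero. By (4) and Hölder's inequality,
$$\sum_{k\ne k'}\|T(u,k,k')\|_{s/2}\le CN^{2/s}\sum_{k,k'}h(k)h(k'-u)=o(N).$$
Hence $Q(u)/N\to\gamma(u)$ in $L^1$. Also $\|Q(u)/N\|_1\le C_0H(u)$. Dominated convergence in $u$ gives $N^{-1}\sum_rW_r^2\to\sum_u\gamma(u)$ in $L^1$, and the martingale CLT applies. ∎

The proposition does not restrict where the nonzero terms lie. This is why polynomials of different degrees can be treated together.

## 4. The summands are localized

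Put $\tau_0=0$. Choose $\varepsilon>0$ and $n_0\in\mathbb N$ so that, for $1\le i\le L$, the polynomial $\tau_i$ is strictly increasing on $[n_0,\infty)$ and
$$\tau_i(n)-\tau_{i-1}(n)\ge w+2\varepsilon n\qquad(n\ge n_0).\tag{5}$$
For $n\ge n_0$, define
$$\tilde Y_i(n)=\big(E_{\tau_i(n)+\lfloor\varepsilon n\rfloor}-E_{\tau_i(n)-\lfloor\varepsilon n\rfloor}\big)Y_i(n).$$
Since $s\iota\le m$, both $Y_i(n)$ and $\tilde Y_i(n)$ are bounded in $L^s$.

**Lemma 2.** *There is a summable $h$ such that every $\tilde Y_i(n)$ is $h$-localized at $\tau_i(n)$. Moreover, $\sum_{n\ge n_0}\|Y_i(n)-\tilde Y_i(n)\|_s<\infty$.*

*Proof.* Write $Y=Y_i(n)$ and $\tau=\tau_i(n)$. It suffices to find a summable sequence $h_0$, independent of $i$ and $n$, such that
$$\|Y-E_{\tau+k}Y\|_s+\|E_{\tau-k}Y\|_s\le h_0(k)\qquad(0\le k\le\varepsilon n).\tag{6}$$
Indeed, (6) gives $\|Y-\tilde Y_i(n)\|_s\le h_0(\lfloor\varepsilon n\rfloor)$, which is summable in $n$. Also, $P_{\tau+k}\tilde Y_i(n)$ equals $P_{\tau+k}Y$ for $-\lfloor\varepsilon n\rfloor<k\le\lfloor\varepsilon n\rfloor$ and vanishes otherwise. So we may take $h(k)=h_0(|k|)+h_0(|k-1|)$.

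For $k\le2w$, a constant bound suffices in (6). Let $2w<k\le\varepsilon n$ and $r=\lfloor k/2\rfloor$. We prove (6) with $h_0(k)=C(\beta(r)^\delta+\varpi(r))$.

*Approximation.* Write $Y=F_i(U,V)$, where $V=X_{\tau+J_i}$ and $U$ collects the earlier groups. The dimension $d'$ of $U$ is at most $d$; if $i=1$, then $d'=0$ and $\mathbb R^{d'}$ is a point. Form $U'$ and $V'$ by replacing each $X(v)$ with $X^{(r)}(v)$. Then $V'$ is $\mathcal F_{\tau-r,\tau+k}$-measurable, and $U'$ is $\mathcal F_{-\infty,\tau-k}$-measurable by (5). By Jensen's inequality, both are bounded in $L^{\max(m,q\iota)}$.

The Hölder bound in (F) remains true with $\delta$ in place of $\kappa$: when $|z-z'|>1$, use the growth bound. Since $1/s\ge\iota/m+\delta/q$, Hölder's inequality gives
$$\|Y-F_i(U',V')\|_s\le C\beta(r)^\delta.\tag{7}$$
This bounds the first term of (6), because $E_{\tau+k}$ fixes $F_i(U',V')$.

For $y\in\mathbb R^{d'}$, put
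$$\psi(y)=\mathbb EF_i(y,V'),\qquad f(y)=F_i(y,V')-\psi(y).$$
By (1), $\psi(y)=\mathbb E[F_i(y,V')-F_i(y,V)]$. As in (7), this gives $|\psi(y)|\le C(1+|y|)^\iota\beta(r)^\delta$, so $\|\psi(U')\|_s\le C\beta(r)^\delta$. It remains to show that
$$\|E_{\tau-k}f(U')\|_s\le C\varpi(r).\tag{8}$$

*Chaining.* Let $\pi_jy=2^{-j}\lfloor2^jy\rfloor$, coordinatewise. For $y\in2^{-j}\mathbb Z^{d'}$, set
$$\Phi_0(y)=E_{\tau-k}f(y),\qquad \Phi_j(y)=E_{\tau-k}[f(y)-f(\pi_{j-1}y)]\quad(j\ge1).$$
We have $\tau-k\ge0$ and $(\tau-r)-(\tau-k)\ge r$. The definition of $\varpi$, condition (F) and the moment of order $q\iota$ therefore give
$$\|\Phi_j(y)\|_p\le C\varpi(r)\,2^{-j\kappa}(1+|y|)^\iota.$$
Since $p>d$, the sum of $(1+|y|)^{-p}$ over $2^{-j}\mathbb Z^{d'}$ is at most $C2^{jd}$. Bounding the $p$th power of a supremum by the sum of the $p$th powers, we find that
$$G_j=\sup_{y\in2^{-j}\mathbb Z^{d'}}\frac{|\Phi_j(y)|}{(1+|y|)^{\iota+1}}\quad\text{satisfies}\quad\|G_j\|_p\le C\varpi(r)\,2^{-j(\kappa-d/p)}.$$

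Each $\pi_jU'$ is countably valued and $\mathcal F_{-\infty,\tau-k}$-measurable, so it can be substituted for $y$ inside $E_{\tau-k}$. As $\pi_{j-1}\pi_j=\pi_{j-1}$, telescoping gives
$$|E_{\tau-k}f(\pi_MU')|=\Big|\sum_{j=0}^M\Phi_j(\pi_jU')\Big|\le C(1+|U'|)^{\iota+1}\sum_{j\ge0}G_j.$$
The right side has $L^s$ norm at most $C\varpi(r)$, because $\kappa>d/p$ and $1/s\ge1/p+(\iota+1)/m$. By (F), $f(\pi_MU')\to f(U')$ in $L^s$ as $M\to\infty$. This proves (8). ∎

## 5. The law of large numbers for lagged products

Fix $i,j$ and $u\in\mathbb Z$, and keep the notation $c,b,S_{ij}$ of Section 2. Let
$$\Gamma_u=\{(n,l)\in\mathbb N^2:\ n,l\ge n_0,\ \tau_j(l)-\tau_i(n)=u\}.$$
On $\Gamma_u$, each coordinate is a strictly increasing function of the other.

**Lemma 3.** *If $u=u(x)$ for some $x\in S_{ij}$, then $\Gamma_u$ differs by finitely many points from $\{(n,l)\in\mathbb N^2:n=cl+x\}$. Otherwise $|\Gamma_u\cap[1,N]^2|=o(N)$.*

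*Proof.* In the first case, the equation reads $\tau_i(n)=\tau_i(cl+x)$, and $\tau_i$ is injective on $[n_0,\infty)$.

Now suppose that $|\Gamma_u\cap[1,N]^2|\ge\rho N$ for some $\rho>0$ and infinitely many $N$. We show that the first case holds. The two polynomials have the same degree $g$, since otherwise the argument of the one of higher degree would be $o(N)$ throughout $\Gamma_u\cap[1,N]^2$. As $a_j=a_ic^g$, we can choose $x\in\mathbb R$ so that
$$R(l)=\tau_j(l)-u-\tau_i(cl+x)$$
has no terms of degree $g$ or $g-1$. Along $\Gamma_u$ we have $n\sim cl$ and $\tau_i(n)-\tau_i(cl+x)=R(l)=O(l^{g-2})$. The mean value theorem gives
$$n-cl\to x\quad\text{along }\Gamma_u.\tag{9}$$

The steps between consecutive points of $\Gamma_u\cap[1,N]^2$ have total length at most $2N$. So for infinitely many $N$, at least $\rho N/2-1$ of them have length at most $4/\rho$. Some fixed step $(n',l')\in\mathbb N^2$ therefore occurs infinitely often. By (9), $n'=cl'$, so $c$ is rational.

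Now $n-cl$ lies in the discrete set $b^{-1}\mathbb Z$, and (9) forces $n-cl=x$ eventually. Thus $x\in b^{-1}\mathbb Z$, and $R$ has infinitely many zeros. Hence $R=0$, which means that $x\in S_{ij}$ and $u=u(x)$. ∎

**Lemma 4.** *Let $A_1,\dots,A_k$ be fixed sets of at most $2k_0$ integers each. As $\min_{a\ne a'}|v_a-v_{a'}|\to\infty$, with all times nonnegative, the law of $(X_{v_1+A_1},\dots,X_{v_k+A_k})$ converges weakly to the product of its $k$ marginals.*

*Proof.* The marginals are fixed by (S). Fix vectors $\theta_a$ and put $\chi_a=\exp(\mathrm i\langle\theta_a,X_{v_a+A_a}\rangle)$. Given $r$, the convex hulls of the sets $v_a+A_a$ are eventually at least $3r$ apart. Replacing $X$ by $X^{(r)}$ changes each $\chi_a$ by at most $C\beta(r)$ in $L^1$. After this replacement, the factor latest in time can be split off from the expectation of the product, with error at most $2\varpi(r)$. Repeating this gives
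$$\Big|\mathbb E\prod_a\chi_a-\prod_a\mathbb E\chi_a\Big|\le C(\beta(r)+\varpi(r)).$$
Let $r\to\infty$ and apply Lévy's continuity theorem. ∎

Let $D_{ij}(u)$ be the term of (3) with $u(x)=u$, or zero if there is no such term.

**Lemma 5.** *For $t,t'\ge0$,*
$$\frac1N\sum_{\substack{(n,l)\in\Gamma_u\\ n\le Nt/\lambda_i,\ l\le Nt'/\lambda_j}}\tilde Y_i(n)\tilde Y_j(l)\longrightarrow\min(t,t')\,D_{ij}(u)\quad\text{in }L^1.$$

*Proof.* Each $n$ and each $l$ occurs at most once in the sum. By Lemma 2, removing the tildes therefore changes the left side by $O(1/N)$ in $L^1$. The terms are bounded in $L^1$, so in the second case of Lemma 3 the limit is zero, as claimed.

Suppose that $u=u(x)$ with $x\in S_{ij}$. Write $\mu=\mu_{ij}^x$ and $G(y,z)=F_i(y)F_j(z)$. Let $\Lambda$ be the set of $l\in\mathbb N$ with $cl+x\in\mathbb N$, an arithmetic progression of difference $b$. For $l\in\Lambda$, let $\Xi_l$ list the arguments of $Y_i(cl+x)$ and $Y_j(l)$, so that their product is $G(\Xi_l)$.

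By Lemma 3 and the identity $c\lambda_i=\lambda_j$, the sum runs over $l\in\Lambda$ with $l\le N\min(t,t')/\lambda_j$, up to a bounded number of terms. It is thus enough to prove that
$$\frac1M\sum_{l\in\Lambda,\ l\le M}\Big(\varphi(\Xi_l)-\int\varphi\,d\mu\Big)\to0\quad\text{in }L^1\tag{10}$$
for $\varphi=G$.

The clusters of $\Xi_l$ occupy time sets $v_a(l)+A_a$. Here the $A_a$ are fixed sets of at most $2k_0$ integers, and the $v_a$ are nonconstant polynomials whose pairwise differences are nonconstant. Lemma 4 shows that $\Xi_l\Rightarrow\mu$. It also shows that $(\Xi_l,\Xi_{l'})\Rightarrow\mu\otimes\mu$ as
$$\operatorname{sep}(l,l')=\min\Big\{l,\ l',\ \min_{a,a'}|v_a(l)-v_{a'}(l')|\Big\}\to\infty.$$
For fixed $B$, only $O(M)$ pairs $l,l'\le M$ have $\operatorname{sep}(l,l')\le B$, because a nonconstant polynomial takes each value a bounded number of times. Expanding the square now proves (10), even in $L^2$, for bounded continuous $\varphi$.

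Finally, $\sup_l\mathbb E|G(\Xi_l)|^{s/2}<\infty$, and hence $\int|G|^{s/2}d\mu<\infty$ by weak convergence. Replacing $G$ by $\max(-B,\min(G,B))$ therefore changes the average in (10) by $O(B^{1-s/2})$ in $L^1$, uniformly in $M$. Let $B\to\infty$. ∎

## 6. Proof of the theorem

**The matrix $D$.** The projections $P_v$ are mutually orthogonal in $L^2$. Lemma 2 thus gives $|\mathbb E\tilde Y_i(n)\tilde Y_j(l)|\le H(u)$ on $\Gamma_u$. By Lemma 5, $|D_{ij}(u)|\le CH(u)$, so $D_{ij}=\sum_uD_{ij}(u)$ converges absolutely. Lemma 5 also gives $D_{ij}(u)=D_{ji}(-u)$, so $D$ is symmetric.

**Finite-dimensional distributions.** Fix finitely many real numbers $\theta_a$, indices $i_a$ and times $t_a$. Define
$$Z_v=\sum_a\theta_a\sum_{\substack{n_0\le n\le Nt_a/\lambda_{i_a}\\ \tau_{i_a}(n)=v}}\tilde Y_{i_a}(n).$$
Each inner sum has at most one term, and only $O(N)$ of the $Z_v$ are nonzero. By Lemma 2, $Z_v$ is $(\sum_a|\theta_a|)h$-localized at $v$, and
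$$\Big\|\sum_a\theta_a\xi_{i_a,N}(t_a)-N^{-1/2}\sum_vZ_v\Big\|_s=O(N^{-1/2}).$$
By Lemma 5,
$$\frac1N\sum_vZ_vZ_{v+u}\to\sum_{a,a'}\theta_a\theta_{a'}\min(t_a,t_{a'})D_{i_ai_{a'}}(u)\quad\text{in }L^1.$$
Proposition 1(b) and the Cramér–Wold device show that the finite-dimensional distributions converge to those of a centred Gaussian process with covariance $\min(t,t')D_{ij}$. Such a process has stationary independent increments.

**Tightness.** Apply Proposition 1(a) to $M$ consecutive variables $\tilde Y_i(n)$, placed at the times $\tau_i(n)$. With Lemma 2, this gives
$$\Big\|\sum_{k<n\le k+M}Y_i(n)\Big\|_s\le C\sqrt M\qquad(k\ge0,\ M\ge1).\tag{11}$$
The polygonal interpolations of $\xi_{i,N}$ therefore satisfy Kolmogorov's criterion. On $[0,T]$ they differ from $\xi_{i,N}$ by at most $N^{-1/2}\max_{n\le NT/\lambda_i+1}|Y_i(n)|$, whose $L^s$ norm is $O(N^{1/s-1/2})$. This proves the functional convergence, with a continuous limit.

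Since $s>2$, (11) also makes the products $\xi_{i,N}(t)\xi_{j,N}(t')$ uniformly integrable. Their expectations therefore converge, which completes (i).

**Part (ii).** If $S_{ij}\ne\emptyset$, then $i$ and $j$ are equivalent. Distinct classes thus give uncorrelated, jointly Gaussian processes, and these are independent. If $\deg\tau_i>1$ and $j=i$, then $c=b=1$ and $S_{ii}=\{0\}$. Each index is matched with itself, with $e=0$. Under $\mu_{ii}^0$ we therefore have $z=y$, with law $\nu_1\otimes\dots\otimes\nu_i$, and (3) gives the stated value of $D_{ii}$.

**Part (iii).** The map $(f_i)\mapsto\sum_if_i(\lambda_i\,\cdot)$ is linear and is continuous at continuous paths. By (2) and (i), $\xi_N\Rightarrow\eta$, and $\eta$ is Gaussian. The variance formulas follow from (i) and (ii) by expanding the squares.

For an example with dependent increments, take independent uniform signs $X(n)$ with their natural $\sigma$-algebras. For any $g\ge1$, let
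$$q_1(n)=n^g,\qquad q_2(n)=(2n)^g,\qquad F(x_1,x_2)=x_1+x_2.$$
The hypotheses hold with $p=q$ and $m$ large. Here $\lambda_1=1$ and $\lambda_2=2$, and counting common summands gives $D_{12}=1/2$. Hence
$$\mathbb E\big[\eta(1)(\eta(2)-\eta(1))\big]=\mathbb E\big[\eta_2(2)(\eta_1(2)-\eta_1(1))\big]=\tfrac12\ne0.\qquad∎$$

**Remark (comparison of formulas).** In the notation of [5], $L=\hat\ell$ and $1/\lambda_j=c_{r_j,i_{k-1}+1}$. For linear $\tau_i$ and $\tau_j$,
$$\frac1{b\lambda_j}=\frac{a_1\gcd(a_i,a_j)}{a_ia_j},$$
and $a_ix$ runs over the multiples of $\gcd(a_i,a_j)$. So (3) is the formula of [5, Proposition 5.2].

In higher degree, (3) is the formula of [5, Proposition 5.3], with one misprint corrected. The arXiv text of part (ii) of that proposition interchanges the numerator and denominator of $c$. The divisor must be the denominator $b$, since $\Lambda$ has density $1/b$. The example above, where $c=2$, confirms this.
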